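\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\cf}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\dX}{\partial X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of the Bal--Uhlmann theorem on the reconstruction of elliptic coefficients from solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Uhlmann proved that finitely many solutions of a scalar second-order elliptic equation determine its complex coefficients up to a gauge, with Lipschitz stability, and that $I_n=\frac12n(n+3)$ solutions suffice near three families of reference operators. We give a short proof. Uniqueness and stability reduce to one rank condition on second-order jets, which is verified by duality in general and by polynomials or exponentials for the reference operators. An example shows that the Lipschitz continuity of the leading coefficient, used for the general case both here and in the original proof, cannot be omitted.
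\end{abstract}

\section{Introduction}

Let $X\subset\Rm^n$, $n\ge2$, be a bounded domain with smooth boundary. Our subject is the Dirichlet problem
\begin{equation}\label{eq:L}
 Lu:=\nabla\cdot a\nabla u+b\cdot\nabla u+cu=0\quad\text{in }X,\qquad u=f\quad\text{on }\dX .
\end{equation}
The coefficients are complex, $a$ is symmetric, and $\Re a$ is uniformly positive definite. As a standing assumption, $a$, $b$, $c$ and $\nabla\cdot a$ belong to $C^{0,\alpha}(\bar X)$ for some $0<\alpha<1$. We call $L$ \emph{well posed} if \eqref{eq:L} has exactly one solution in $H^1(X)$ for each $f\in H^{1/2}(\dX)$.

Suppose that solutions $u_1,\dots,u_I$ are known throughout $X$, as happens in models of elastography. Bal and Uhlmann \cite{BU} showed that, for suitable boundary values, such data determine $L$ stably up to a scalar factor. The purpose of this note is to simplify their proof.

At each point, the equation confines the second-order jet of a solution to a hyperplane, whose normal vector is the list of coefficients. If the measured jets span the hyperplane, the normal is found by solving a linear system. The theorem is stated in section~\ref{sec:main}, the linear system is treated in section~\ref{sec:local}, and solutions whose jets span are produced in section~\ref{sec:global}. Section~\ref{sec:example} contains a counterexample and is not needed for the proof.

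In \cite{BU} the solutions are divided by a nonvanishing one, the gradients of the quotients supply a frame, and $a$ is extracted from corrected Hessians. Each step has its own nondegeneracy condition. These conditions are checked with exponential solutions at three frequency scales in the isotropic case, and by a separate computation in the plane. In the general case they are checked by freezing the coefficients, solving on small balls and applying Runge approximation. Alberti and Capdeboscq \cite{AC1,AC2} follow this last scheme for related constraints, and bound the number of solutions in \cite{AC2}. Runge approximation and linear algebra are also used in \cite{LLS} to recover a metric from its harmonic functions. The proof below needs no quotients, local solutions or Runge theorem. It uses one frequency scale, and the planar case becomes a change of variables.

Several ideas are borrowed. The closest earlier argument is that of Belishev and Vakulenko \cite[Lemma~3]{BV}, who showed by duality that the second-order jets of harmonic functions on a Riemannian three-manifold fill their hyperplane. A version for first-order jets, with smooth complex lower-order terms, appears in \cite[Lemma~B.1]{Cal}. Proposition~\ref{prop:general} adapts this argument to complex H\"older coefficients, and treats interior and boundary points together. Exponential solutions go back to Sylvester and Uhlmann \cite{SU}, and we construct them by H\"ahner's Fourier series method \cite{Ha}. Multipliers like the one in Lemma~\ref{lem:ucp} are familiar in unique continuation; see \cite{Al}. The counterexample is built on the mechanism of Pli\'s \cite{Pl} and Miller \cite{Mi}.

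\section{Main results}\label{sec:main}

\paragraph{Jets and gauge.}
Let $E=\mathrm{Sym}_n(\Cm)\times\Cm^n\times\Cm$, a space of dimension $I_n+1$, where $I_n=\frac12n(n+3)$. Give it the nondegenerate bilinear pairing $\langle(A,B,C),(A',B',C')\rangle=A:A'+B\cdot B'+CC'$. Then
\[
 Lu=\langle\ell,Ju\rangle,\qquad \ell=(a,\ b+\nabla\cdot a,\ c),\qquad Ju=(\nabla^2u,\nabla u,u).
\]
Multiplying the equation by a nonvanishing function $\tau$ replaces $\ell$ by $\tau\ell$ and does not change the solutions. For differentiable $\tau$ this is the transformation $(a,b,c)\mapsto(\tau a,\tau b-a\nabla\tau,\tau c)$. The \emph{class} $\cf$ of $\ell$ is the set of its multiples $\tau\ell$, where $\tau$ is nonvanishing and has the H\"older regularity assumed of $\ell$.

\paragraph{Measurements.}
For $\ff=(f_1,\dots,f_I)$, let $\Mf_\ff(\cf)=(u_1,\dots,u_I)$ be the solutions of \eqref{eq:L} with these boundary values. Tildes refer to a second operator $\tilde L$. It need not be well posed, and the $\tilde u_j$ may be any of its solutions.

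\begin{theorem}[Bal--Uhlmann]\label{thm:main}
Let $m\in\{0,1\}$, let $a,b,c,\nabla\cdot a\in C^{m,\alpha}(\bar X)$, and let $L$ be well posed. Assume one of the following.
\begin{itemize}
\item[(A)] The tensor $a$ is Lipschitz (which is automatic if $m=1$), and $I$ is sufficiently large.
\item[(B)] $I=I_n$, and $\ell$ is sufficiently close in $C^{0,\alpha}(\bar X)$ to the vector $\ell_0$ of a well-posed operator $L_0$ whose coefficients have one of the forms
\begin{itemize}
\item[(i)] $(a_0,0,0)$ with $a_0$ constant;
\item[(ii)] $(\gamma\,\Id,0,c_0)$ with $\gamma\in H^{s+2}(X)$ scalar and $c_0\in H^s(X)$, where $s>n/2$;
\item[(iii)] $(\gamma,0,c_0)$ with $n=2$, $\gamma\in C^4(\bar X)$ a real tensor and $c_0\in C^2(\bar X)$.
\end{itemize}
\end{itemize}
Then there is an open set $\mathcal O\subset C^{2,\alpha}(\dX)^I$, containing smooth data, with the following property. Let $\ff\in\mathcal O$ be of class $C^{m+2,\alpha}$, and let $\tilde\cf$ be any class of coefficients with the same $C^{m,\alpha}$ regularity. If $\Mf_\ff(\tilde\cf)=\Mf_\ff(\cf)$, then $\tilde\cf=\cf$. In general, there is a representative $\tilde\ell\in\tilde\cf$ such that
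\begin{align}
 \|\ell-\tilde\ell\|_{W^{m,\infty}(X)}&\le C\,\|\Mf_\ff(\cf)-\Mf_\ff(\tilde\cf)\|_{W^{m+2,\infty}(X)},\label{eq:stab}\\
 \|b-\tilde b\|_{L^\infty(X)}&\le C\,\|\Mf_\ff(\cf)-\Mf_\ff(\tilde\cf)\|_{W^{3,\infty}(X)}\qquad(m=1),\label{eq:stabb}
\end{align}
with $C$ independent of $\tilde\cf$. In case (B), the set $\mathcal O$ depends only on $L_0$.
\end{theorem}

This is \cite[Theorem~2.1]{BU}, with the hypotheses under which its parts are proved there. The Lipschitz condition in (A) is absent from that summary statement but is assumed in \cite[Theorem~4.7]{BU}. Section~\ref{sec:example} shows that the statement is false without it. The tensor in (iii) is real, as in \cite[\S4.3]{BU}, and \eqref{eq:stabb} is a consequence of the case $m=1$, as in \cite[\S3.1]{BU}. Our regularity assumptions in (ii) and (iii) are weaker than the original ones, which are $s>n/2+2$ in (ii) and $\gamma\in H^{5+\epsilon}$, $c_0\in H^{3+\epsilon}$ in (iii).

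\paragraph{Results used without proof.}
Besides basic facts on Sobolev spaces and weak solutions, we use the following classical theorems. Here $0<\theta<1$.
\begin{itemize}
\item[(S1)] \emph{Global Schauder theory} \cite{ADN}, \cite[Ch.~6]{Mo}. If $L$ is well posed and $\ell\in C^{m,\theta}(\bar X)$, then $u\mapsto(Lu,u|_{\dX})$ is an isomorphism from $C^{m+2,\theta}(\bar X)$ onto $C^{m,\theta}(\bar X)\times C^{m+2,\theta}(\dX)$. Also $L:H^1_0(X)\to H^{-1}(X)$ is an isomorphism.
\item[(S2)] \emph{Local Schauder estimate} (same references). If $x_0\in\bar X$, $u\in C^{2,\theta}(\bar X)$, $u=0$ on $\dX$ and $Lu=0$ in $X\cap B(x_0,r)$, then $|Ju(x_0)|\le C_r\|u\|_{L^2(X)}$.
\item[(S3)] \emph{Divergence form} \cite[Ch.~5]{GM}. If $a,b\in C^{0,\alpha}$, $\Re a>0$, and $h\in H^1$ solves $\nabla\cdot a\nabla h=\nabla\cdot b$, then $h\in C^{1,\alpha}_{\rm loc}$.
\item[(U)] \emph{Unique continuation} \cite[Theorem~17.2.1]{Ho}. Let $a$ be complex, Lipschitz and elliptic on a connected open set. Suppose that $t\mapsto a(x)(\xi+tN)\cdot(\xi+tN)$ has simple roots whenever $\xi,N\in\Rm^n$ are linearly independent. If $z\in H^2_{\rm loc}$ satisfies $|a:\nabla^2z|\le C(|z|+|\nabla z|)$ locally and vanishes on a nonempty open subset, then $z=0$.
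\item[(I)] \emph{Isothermal coordinates} \cite[Chs.~5 and~15]{AIM}. Let $\gamma\in C^{3,\theta}(\Rm^2)$ be real, symmetric, positive definite and equal to $\Id$ outside a compact set. Then there is a $C^4$ diffeomorphism $\Phi$ of $\Rm^2$ with $D\Phi\,\gamma\,D\Phi^T=(\det D\Phi)\sqrt{\det\gamma}\;\Id$.
\end{itemize}

\section{Pointwise reconstruction}\label{sec:local}

The jet at $x$ of any solution lies in the hyperplane $\ell(x)^\perp\subset E$, which has dimension $I_n$. We say that solutions $u_1,\dots,u_I\in C^2(\bar X)$ form a \emph{spanning family} if
\begin{equation}\label{eq:span}
 \operatorname{rank}\big(Ju_1(x),\dots,Ju_I(x)\big)=I_n\qquad\text{for all }x\in\bar X .
\end{equation}
Multiplying the $u_j$ by a common nonvanishing $C^2$ function, or composing them with a $C^2$ diffeomorphism, transforms their jets by an invertible linear map. Both operations therefore preserve \eqref{eq:span}.

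\subsection{Reconstruction of the class}

\begin{lemma}\label{lem:linear}
If $\Mf_\ff(\cf)$ is a spanning family in $C^{m+2}(\bar X)$, then it determines $\cf$, and \eqref{eq:stab}--\eqref{eq:stabb} hold.
\end{lemma}

\begin{proof}
For $e=(A,B,C)\in E$ put
\[
 T(x)e=\big(\tr A,\ \langle e,Ju_1(x)\rangle,\dots,\langle e,Ju_I(x)\rangle\big)\in\Cm^{I+1}.
\]
If $T(x)e=0$, then $e$ is a multiple of $\ell(x)$ by \eqref{eq:span}, and $e=0$ because $\Re\tr a>0$. So $T$ has the left inverse $K=(T^*T)^{-1}T^*$, of class $C^m(\bar X)$. Since $T\ell=(\tr a,0,\dots,0)$, the data give the class explicitly: $\ell/\tr a=K(1,0,\dots,0)$.

Choose the representative $\tilde\ell$ with $\tr\tilde a=\tr a$. From $\langle\tilde\ell,J\tilde u_j\rangle=0$ we get
\[
 \tilde\ell-\ell=K\big(0,\ \langle\tilde\ell,J(u_1-\tilde u_1)\rangle,\dots,\langle\tilde\ell,J(u_I-\tilde u_I)\rangle\big).
\]
Hence $\|\tilde\ell-\ell\|\le C_0\,\delta\,\|\tilde\ell\|$ in $W^{m,\infty}$, where $\delta$ is the norm on the right of \eqref{eq:stab} and $C_0$ depends only on the $u_j$. This proves uniqueness, and gives \eqref{eq:stab} under any a priori bound on $\tilde\ell$.

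No such bound is needed. If $C_0\delta\le\frac12$, the inequality $\|\tilde\ell\|\le\|\ell\|+\|\tilde\ell-\ell\|$ yields $\|\tilde\ell-\ell\|\le2C_0\delta\|\ell\|$. Otherwise, multiply $\tilde\ell$ by a constant so that $\|\tilde\ell\|\le\|\ell\|$; then $\|\tilde\ell-\ell\|\le2\|\ell\|\le4C_0\delta\|\ell\|$. Finally, \eqref{eq:stabb} follows from \eqref{eq:stab} with $m=1$, since $b=(b+\nabla\cdot a)-\nabla\cdot a$.
\end{proof}

\subsection{Perturbation of the coefficients and boundary values}

\begin{lemma}\label{lem:open}
Suppose that a well-posed operator $L_0$ has a spanning family $u^0_1,\dots,u^0_I$ in $C^{2,\theta}(\bar X)$ for some $\theta>0$. Then there is an open set $\mathcal O\subset C^{2,\alpha}(\dX)^I$, containing smooth data, such that $\Mf_\ff(\cf)$ is a spanning family whenever $\ff\in\mathcal O$ and $\|\ell-\ell_0\|_{C^{0,\alpha}}$ is small enough.
\end{lemma}

\begin{proof}
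Fix $0<\theta'<\min(\theta,\alpha)$, and let $\ff^0$ be the boundary values of the family. By (S1) and the continuity of inversion, the solutions depend continuously, in $C^{2,\theta'}(\bar X)$, on $(\ell,\ff)\in C^{0,\theta'}\times C^{2,\theta'}$ near $(\ell_0,\ff^0)$. Having rank at least $I_n$ on the compact set $\bar X$ is an open condition, and the jets of solutions cannot have larger rank. So we may take for $\mathcal O$ the $C^{2,\alpha}$ data in a small $C^{2,\theta'}$ ball about $\ff^0$. This ball contains mollifications of $\ff^0$, because $\theta'<\theta$.
\end{proof}

\section{Global reconstruction}\label{sec:global}

It remains to find one spanning family in each case. Throughout, $\theta$ is a small positive number.

\subsection{Constant tensors}\label{sec:const}

In case (i), the polynomials $p$ of degree at most two with $a_0:\nabla^2p=0$ form a space of dimension $I_n$. Such a polynomial is determined by its jet at any one point, so every basis of this space is a spanning family.

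\subsection{Isotropic tensors}

\begin{proposition}\label{prop:iso}
An operator of the form (ii), well posed or not, has a spanning family of $I_n$ solutions in $C^{2,\theta}(\bar X)$.
\end{proposition}

\begin{proof}
We have $L_0(\gamma^{-1/2}w)=\gamma^{1/2}(\Delta+q)w$, where $q=c_0/\gamma-\gamma^{-1/2}\Delta\gamma^{1/2}\in H^s(X)$. It is therefore enough to treat $\Delta+q$. Extend $q$ to a compactly supported element of $H^s(\Rm^n)$, and dilate so that $\bar X$ and the support of $q$ lie in the cube $(-\pi,\pi)^n$.

Consider the vectors
\[
 \rho=t(e_j\pm ie_l),\qquad j<l,\quad t\in\{1,2,3\},
\]
all of which satisfy $\rho\cdot\rho=0$. If $(A,B,C)\in E$ annihilates every $(\rho\otimes\rho,\rho,1)$, then
\[
 t^2(A_{jj}-A_{ll}\pm2iA_{jl})+t(B_j\pm iB_l)+C=0
\]
for three values of $t$ and both signs. Thus $A\in\Cm\,\Id$, $B=0$ and $C=0$. The vectors $(\rho\otimes\rho,\rho,1)$ consequently span a hyperplane, and we select $I_n$ independent ones.

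For each selected $\rho$ and large $k$ we seek a solution $w=e^{k\rho\cdot x}(1+\psi)$. The equation for $\psi$ is
\[
 P\psi=-q-q\psi,\qquad P=\Delta+2k\rho\cdot\nabla .
\]
Expand functions on the cube in the basis $e^{i\xi\cdot x}$, $\xi\in(\mathbb Z+\frac12)^n$, and let $\mathcal H^s$ be the space with norm $\|\psi\|_s^2=\sum|\xi|^{2s}|\psi_\xi|^2$. This is the periodic space $H^s$ multiplied by $e^{i(x_1+\dots+x_n)/2}$. Since $s>n/2$, multiplication by $q$ is bounded on $\mathcal H^s$, and $\mathcal H^{s+p}\subset C^{p,\theta}$. Also $q\in\mathcal H^s$.

The symbol of $P$ is $\sigma=-|\xi|^2+2ik\rho\cdot\xi$. It satisfies $|\sigma|\ge|\Im\sigma|=2kt|\xi_j|\ge k$ always, and $|\sigma|\ge|\xi|^2/2$ when $|\xi|\ge4k|\rho|$. Therefore
\[
 \|P^{-1}g\|_{s+p}\le Ck^{p-1}\|g\|_s,\qquad p=0,1,2 .
\]
For large $k$, a Neumann series in $\mathcal H^s$ gives a solution $\psi$, and $\|\psi\|_{s+p}\le Ck^{p-1}$. So $w\in C^{2,\theta}(\bar X)$ and, uniformly on $\bar X$,
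\[
 e^{-k\rho\cdot x}\big(k^{-2}\nabla^2w,\ k^{-1}\nabla w,\ w\big)=(\rho\otimes\rho,\rho,1)+O(1/k).
\]
The $I_n$ limits are independent. Hence, for large $k$, so are the $I_n$ jets at every point of $\bar X$.
\end{proof}

\subsection{Two dimensions}\label{sec:2d}

In case (iii), extend $\gamma$ and $c_0$ to the plane with the same regularity, keeping $\gamma$ positive definite and equal to $\Id$ outside a compact set. With $\Phi$ as in (I),
\[
 L_0(w\circ\Phi)=(\det D\Phi)\,\big(\nabla\cdot\gamma'\nabla w+c'w\big)\circ\Phi,
\]
where $\gamma'=\sqrt{\det\gamma}\circ\Phi^{-1}\in C^4$ is scalar and $c'=(c_0/\det D\Phi)\circ\Phi^{-1}\in C^2$. Apply Proposition~\ref{prop:iso} with $s=2$ on a disc containing $\Phi(\bar X)$, and compose the five solutions with $\Phi$. This gives a spanning family for $L_0$ in $C^{2,\theta}(\bar X)$.

\subsection{General coefficients and redundant measurements}

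We need unique continuation for the transposed equation. It contains the term $\nabla\cdot(bv)$, which (U) does not cover when $b$ is only H\"older continuous. A substitution removes this term.

\begin{lemma}\label{lem:ucp}
On a bounded open set $\Omega$, let $a$ be symmetric and Lipschitz with $\Re a$ uniformly positive definite, and let $b,c\in C^{0,\alpha}(\bar\Omega)$. Let $\omega\subset\Omega$ be open and connected. If $v\in H^1_{\rm loc}(\omega)$ solves
\begin{equation}\label{eq:transpose}
 \nabla\cdot(a\nabla v-bv)+cv=0
\end{equation}
and vanishes on a nonempty open subset of $\omega$, then $v=0$.
\end{lemma}

\begin{proof}
Solve $\nabla\cdot a\nabla h=\nabla\cdot b$ in $H^1_0(\Omega)$ by the Lax--Milgram theorem. By (S3), $h$ is $C^1$, so $F=b-a\nabla h$ is continuous and divergence free. For $z=e^{-h}v$ we have $a\nabla v-bv=e^h(a\nabla z-Fz)$, and \eqref{eq:transpose} becomes
\[
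 \nabla\cdot a\nabla z=F\cdot\nabla z-\nabla h\cdot(a\nabla z-Fz)-cz .
\]
As $a$ is Lipschitz, $z\in H^2_{\rm loc}$ and $|a:\nabla^2z|\le C(|z|+|\nabla z|)$ locally. The quadratic polynomial in (U) has positive real part on the real line. It thus has no real root. Nor can it equal $\kappa(t-t_0)^2$ with $t_0\notin\Rm$, since its argument would then sweep out an interval of length $2\pi$. So (U) gives $z=0$.
\end{proof}

\begin{proposition}\label{prop:general}
Let $L$ be well posed, with $a$ Lipschitz. For each $x_0\in\bar X$, the jets at $x_0$ of the solutions with smooth boundary values span $\ell(x_0)^\perp$.
\end{proposition}

\begin{proof}
Let $e\in E$ annihilate all these jets. We must show that it annihilates $\ell(x_0)^\perp$. Let $Gg$ denote the solution of $Lu=g$ that vanishes on $\dX$. By (S1),
\[
 \Lambda(g)=\langle e,J(Gg)(x_0)\rangle
\]
is a bounded functional on $C^{0,\alpha/2}(\bar X)$. For $\varphi\in C^\infty(\bar X)$, the function $\varphi-GL\varphi$ is a solution with smooth boundary values. Hence
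\begin{equation}\label{eq:key}
 \langle e,J\varphi(x_0)\rangle=\Lambda(L\varphi)\qquad\text{for all }\varphi\in C^\infty(\bar X).
\end{equation}

\emph{We claim that $\Lambda(g)=0$ whenever $g$ vanishes near $x_0$.} Let $\chi\in C^\infty(\Rm^n)$ vanish near $x_0$. By (S2) and (S1),
\[
 |\Lambda(\chi g)|\le C\|G(\chi g)\|_{L^2(X)}\le C\|g\|_{H^{-1}(X)},
\]
so $\Lambda(\chi g)=\int_Xv_\chi g$ for a unique $v_\chi\in H^1_0(X)$. Since $\chi'v_\chi=\chi v_{\chi'}$, there is one function $v$ such that $v_\chi=\chi v$ for all $\chi$. Thus $\Lambda(g)=\int_Xvg$ whenever $g$ vanishes near $x_0$, and the extension of $v$ by zero lies in $H^1_{\rm loc}(\Rm^n\setminus\{x_0\})$.

Extend $a$, $b$, $c$ to a connected neighborhood $\Omega$ of $\bar X$ on which the hypotheses of Lemma~\ref{lem:ucp} hold. For $\varphi\in C_c^\infty(\Omega\setminus\{x_0\})$, \eqref{eq:key} reads
\[
 0=\int_Xv\,L\varphi=\int_\Omega\big(-(a\nabla v-bv)\cdot\nabla\varphi+cv\varphi\big).
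\]
So $v$ solves \eqref{eq:transpose} in the connected set $\Omega\setminus\{x_0\}$. It vanishes outside $\bar X$, hence everywhere by Lemma~\ref{lem:ucp}. This proves the claim.

Any element of $\ell(x_0)^\perp$ equals $J\varphi(x_0)$ for a polynomial $\varphi$. Then $g=L\varphi$ is of class $C^{0,\alpha}$ and $g(x_0)=0$. Let $\eta_r(x)=\eta((x-x_0)/r)$, where $\eta\in C_c^\infty(\Rm^n)$ equals $1$ near $0$. The function $\eta_rg$ is $O(r^\alpha)$ uniformly and is bounded in $C^{0,\alpha}$, so it tends to $0$ in $C^{0,\alpha/2}$ as $r\to0$. By \eqref{eq:key} and the claim,
\[
 \langle e,J\varphi(x_0)\rangle=\Lambda(g)=\Lambda(\eta_rg)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (A), Proposition~\ref{prop:general} gives, for each point of $\bar X$, $I_n$ solutions whose jets are independent at that point and hence near it. By compactness, finitely many solutions form a spanning family, and adding further solutions preserves \eqref{eq:span}. Take $L_0=L$. In case (B), sections \ref{sec:const}--\ref{sec:2d} give a spanning family of $I_n$ solutions for $L_0$. In both cases Lemma~\ref{lem:open} provides $\mathcal O$. If $\ff\in\mathcal O$ is of class $C^{m+2,\alpha}$, so are the solutions, by (S1). Lemma~\ref{lem:linear} now applies.
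\end{proof}

\begin{remark}
In (ii) and (iii), $L_0$ need not be well posed if $\mathcal O$ is allowed to depend on $L$. The Neumann series in Proposition~\ref{prop:iso} also converges in $L^2$. After extending the right-hand side and using interior Schauder estimates, it gives a bounded right inverse $R:C^{0,\theta}(\bar X)\to C^{2,\theta}(\bar X)$ of $L_0$. For $L$ near $L_0$, the functions $(1+R(L-L_0))^{-1}u_j^0$ solve $Lu=0$ and form a spanning family. Lemma~\ref{lem:open} then applies to $L$ itself.
\end{remark}

\section{The Lipschitz hypothesis cannot be omitted}\label{sec:example}

\begin{proposition}
For $n=3$ and $\alpha=\frac12$, there are a domain $X$ and a well-posed operator $L$, satisfying the standing assumptions, whose solutions all vanish at one point $x_0\in X$. For this operator, \eqref{eq:stab} with $m=0$ fails for every $I$ and every $\ff$.
\end{proposition}

\begin{proof}
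We work on $(\Rm/2\pi\mathbb Z)^2\times(-2,2)$, with coordinates $(y_1,y_2,t)$. A smooth change of variables carries it to the region between two tori in $\Rm^3$, and affects neither the hypotheses nor the conclusion. We take $b=0$.

\emph{A solution that vanishes for $t\ge1$.} For $k\ge k_0$, with $k_0$ large, put
\[
 \lambda_k=k^4,\qquad t_k=1-1/k,\qquad T_k=\{|t-t_k|\le1/(4k^2)\}.
\]
Let $S_k$ be the smallest interval containing $T_k$ and $T_{k+1}$. Choose a smooth $\mu_k$ on $S_k$, equal to $\lambda_{k-1}$ on $T_k$ and to $\lambda_{k+1}$ on $T_{k+1}$, with $\partial_t^p(\mu_k-\lambda_k)=O(k^{3+2p})$. Let $j\in\{1,2\}$ have the parity of $k$. On $S_k$ define
\[
 v_k=e^{i\lambda_ky_j-\phi_k(t)},\qquad A_j=(\mu_k^2-\mu_k')/\lambda_k^2,
\]
where $\phi_k'=\mu_k$ and $\phi_{k+1}(t_{k+1})=\phi_k(t_{k+1})$. Then $A_j=1+O(1/k)$ and $A_j'=O(k)$. The gap between $S_k$ and $S_{k+2}$ has length comparable to $k^{-2}$, so $A_j$ can be continued smoothly across it with the same bounds. Set $A_j=1$ for $t\ge1$. The tensor $a=\operatorname{diag}(A_1(t),A_2(t),1)$ is of class $C^{0,1/2}$ and has $\nabla\cdot a=0$. Moreover $\nabla\cdot a\nabla v_k=0$ for $t\in S_k$.

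Let $v=\sum\chi_k(t)v_k$ for $t\ge t_{k_0}$. Here $0\le\chi_k\le1$ cuts off only in the first quarter of $T_k$ and the last quarter of $T_{k+1}$, and has derivatives bounded by powers of $k$. Since $\phi_k(t_k)$ grows like $k^3$, the function $v$ extends smoothly by zero to $t\ge1$. On $T_k$,
\[
 |v_k/v_{k-1}|=e^{(\lambda_k-\lambda_{k-1})(t-t_k)} .
\]
So for $t<1$ the zeros of $v$ lie on curves in the tori $t=t_k$. Also, wherever one term is being cut off, it is smaller than the other by a factor of at most $e^{-k/3}$. Put $c=-(\nabla\cdot a\nabla v)/v$ in the cutoff regions and $c=0$ elsewhere. Then $c$ is Lipschitz and $Lv=0$.

\emph{A compactly supported fundamental solution.} Near $t=t_{k_0}$ we have $v=v_{k_0}$. Continue $A_1$, $A_2$ and $e^{-\phi_{k_0}}$ down to $t=0$ as smooth positive functions equal to $1$ near $t=0$, and reflect evenly in $t$. In a small ball about a point $x_0$ with $t=0$, modify $\log v$ so that $v=|x-x_0|^{-1}$ near $x_0$. For $|t|\le t_{k_0}$ put $c=-(\nabla\cdot a\nabla v)/v$, which vanishes near $x_0$. Now
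\begin{equation}\label{eq:fund}
 Lv=-4\pi\delta_{x_0},\qquad v=0\quad\text{for }|t|\ge1 .
\end{equation}

\emph{Well-posedness.} The open set $U=\{v\ne0\}\setminus\{x_0\}$ is connected and dense in $\{|t|<1\}$. For real symmetric $M\in C_c^\infty(U)$ and $p\in C_c^\infty(\{1<|t|<2\})$, let
\[
 Qw=v^{-1}\nabla\cdot\big(v^2M\nabla(w/v)\big)+pw
   =\nabla\cdot M\nabla w+\big(p-v^{-1}\nabla\cdot M\nabla v\big)w .
\]
Since $Qv=0$, adding $Q$ to $L$ preserves \eqref{eq:fund}. Among the operators $L+Q$ with $a+M$ positive definite, choose one whose Dirichlet kernel $N$ has least dimension, and rename it $L$. It is Fredholm of index zero and is its own transpose. For a basis $(w_i)$ of $N$ and small $\epsilon$, Lyapunov--Schmidt reduction identifies the kernel of $L+\epsilon Q$ with that of a matrix $\epsilon\,(\int w_iQw_l)_{i,l}+O(\epsilon^2)$. Minimality forces this matrix to vanish. Thus, for all $w\in N$ and all $M$ and $p$,
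\[
 0=\int wQw=-\int v^2M\nabla(w/v)\cdot\nabla(w/v)+\int pw^2 .
\]
It follows that $w=0$ for $|t|>1$ and that $w/v$ is constant on $U$. The constant is zero, because $w$ is bounded near $x_0$. So $N=\{0\}$ and $L$ is well posed. By \eqref{eq:fund}, every solution satisfies $-4\pi u(x_0)=\int vLu=0$.

\emph{Failure of stability.} Replace $c$ by $\tilde c=c+r\eta_r$, with $\eta_r$ as in Proposition~\ref{prop:general}. The change is $O(r^{1/2})$ in $C^{0,1/2}$, so (S1) holds for $\tilde L$ uniformly for small $r$. Since $u_j(x_0)=0$, the function $\tilde L(\tilde u_j-u_j)=-r\eta_ru_j$ is $O(r^{3/2})$ in $C^{0,1/2}$. The right side of \eqref{eq:stab} is therefore $O(r^{3/2})$. But $\ell(x_0)=(\Id,0,0)$ is at distance at least $r/2$ from every multiple of $\tilde\ell(x_0)=(\Id,0,r)$.
\end{proof}

The example concerns stability. It leaves open whether uniqueness alone holds in case (A) without the Lipschitz hypothesis.

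\end{document}
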